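# The integral of the Z-function of a Dirichlet L-function, without stationary phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bober, Ge and Milinovich proved that $\int_0^T Z_\chi(t)\,dt=C_\chi T^{3/4}+O_q(T^{1/4}\log T)$ for every primitive character $\chi$ mod $q$, and that $C_\chi\neq0$ infinitely often. We give a short proof. The main term comes from an exact gamma integral along one path, and the remainder is bounded by taking absolute values along that path. The nonvanishing follows from one symmetry. The method also makes the dependence on $q$ explicit, and lowers the exponent in the corresponding bound for Maass forms from $11/20$ to $1/2$.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$ and $s=\sigma+it$. Let $\chi$ be a primitive character mod $q\ge1$, with Gauss sum $\tau(\chi)$ and with $\chi(-1)=(-1)^a$, $a\in\{0,1\}$. Then $L(s,\chi)=\mathcal G(s)L(1-s,\bar\chi)$, where

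$$
\mathcal G(s)=\varepsilon_\chi\Big(\frac q\pi\Big)^{1/2-s}\frac{\Gamma(\frac{1-s+a}2)}{\Gamma(\frac{s+a}2)},\qquad \varepsilon_\chi=\frac{\tau(\chi)}{i^a\sqrt q}.
$$

Put $Z_\chi(t)=\mathcal G(\frac12+it)^{-1/2}L(\frac12+it,\chi)$, using either continuous branch of the square root, and put

$$
S(\chi)=\sum_{n=1}^{2q}\chi(n)\,e\Big(\frac{-n^2}{2q}\Big),\qquad
C_\chi=\frac{2^{3/4}\pi^{1/4}e(1/16)}{3\,q^{1/2}\,\tau(\chi)^{1/2}}\,S(\chi).
$$

Since $\mathcal G(\frac12)=\varepsilon_\chi$, the branch determines $\varepsilon_\chi^{1/2}$. For even $\chi$ it therefore determines $\tau(\chi)^{1/2}=q^{1/4}\varepsilon_\chi^{1/2}$. For odd $\chi$ the choice does not matter, because the substitution $n\mapsto-n$ shows that $S(\chi)=0$.

**Theorem 1.**

(i) *For $T\ge10$, with an absolute implied constant,*
$$
\int_0^TZ_\chi(t)\,dt=C_\chi T^{3/4}+O\big((qT)^{1/4}(\sqrt q+\log T)\big).
$$

(ii) *For every $m\ge3$ there is a primitive character $\chi$ mod $2^m$ with $S(\chi)\ne0$.*

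This contains the main theorem of Bober, Ge and Milinovich [1, Theorem 1.1]. Their theorem gives (i) with error $O_q(T^{1/4}\log T)$ and states that $S(\chi)\neq0$ for infinitely many $\chi$.

### Previous work

For $q=1$, Ivić [7] proved that the integral is $O(T^{1/4+\eta})$ for every $\eta>0$, using a smoothed approximate functional equation and the saddle point method. Korolev [11] and Jutila [10] obtained the true order $T^{1/4}$ by longer arguments.

For general $q$, the only proof I know is that of [1]. It cuts $[0,T]$ into dyadic ranges, expands $L(s,\chi)$ to the right of $\sigma=1$, and evaluates each term by Gonek's stationary phase lemma [2, Lemma 2]. It then sums the errors, with separate ranges for the terms whose stationary points lie near an endpoint. The nonvanishing is deduced from a complete classification of the characters with $S(\chi)\neq0$, which uses several lemmas on Gauss sums and a small computer check. An error term $O_q(T^{1/4})$ is also announced in [1]. We neither use nor reprove the classification or that refinement.

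### What is new

Our proof, in §§2–4, needs no stationary phase lemma, derivative test, dyadic decomposition or evaluation of Gauss sums.

We replace $\mathcal G^{-1/2}$ by a single gamma function and draw the line of slope $-1$ through the endpoint of the integral. Along a path that follows this line, each term of the Dirichlet series integrates *exactly* to a constant times $\chi(n)\sqrt n\,e(-n^2/2q)$. What remains is the tail of the series on one side of the endpoint and its head on the other. Both are estimated trivially.

The ingredients have classical sources. Hardy [5] studied the critical line through the Cahen–Mellin integral. Lines at $45^\circ$ are the usual lines of steepest descent, used term by term in [7]. Sending the head to the left and the tail to the right is as in Perron's formula. The intermediate formula (7) and the partial summation after it also occur in [1].

The same path gives a new estimate in degree two, proved in §5.

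**Theorem 2.** *Let $\varphi$ be a primitive Hecke–Maass cusp form of any level and nebentypus, and let $Z_\varphi$ be its $Z$-function. For every $\eta>0$ and $T\ge10$,*
$$
\int_0^TZ_\varphi(t)\,dt\ll_{\varphi,\eta}T^{1/2+\eta}.
$$

The exponent in [1, Theorem 1.10] is $11/20+\eta$. It is remarked there that $1/2+\eta$ would follow from the Ramanujan–Petersson conjecture.

### Tools

For Theorem 1 we use Stirling's formula, the reflection formula, and the Cahen–Mellin integral

$$
\frac1{2\pi i}\int_{R-i\infty}^{R+i\infty}\Gamma(w)z^{-w}\,dw=e^{-z}\qquad(R,z>0).\tag{1}
$$

Like [1], we also use the convexity bound

$$
L(s,\chi)\ll Q^{(1-\sigma)/2}\log Q,\tag{2}
$$

valid for $Q\ge q(|t|+10)$, $\frac12\le\sigma\le1+1/\log Q$ and $|s-1|\ge\frac12$; see [12, Theorems 3 and 4]. All implied constants in §§2–4 are absolute, and complex powers with exponent $w$ take their principal values.

## 2. The path

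Let $R\geq2$. Let $\mathcal C$ be the path that rises vertically from $R-i\infty$ to $R$ and then follows the slanted ray

$$
w=u+i(R-u),\qquad u\text{ decreasing from }R\text{ to }-\infty.
$$

Put $K(w)=\Gamma(w)(iR)^{-w}$.

**Lemma.**

(a) *For $y>0$, we have $\int_{\mathcal C}\Gamma(w)(iy)^{-w}\,dw=2\pi i\,e^{-iy}$.*

(b) *On the slanted ray, $K(w)\ll R^{-1/2}e^{-|u|/\sqrt R}$. The integral of $|K|$ over the vertical ray is $O(e^{-R})$.*

*Proof.* (a) In (1), rotate the upper half of the line onto the slanted ray. This is allowed because, by Stirling's formula, the integrand decays exponentially in the sector between them. On the slanted ray $\Gamma$ decays faster than any exponential, and on the vertical ray it decays like $e^{-\pi|w|/2}$ times a power of $|w|$. So the integral over $\mathcal C$ is holomorphic in $z$ for $-\pi/2<\arg z<\pi$, and the identity continues to $z=iy$.

(b) On the slanted ray $|w|\ge R/\sqrt2$, so Stirling's formula gives

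$$
K(w)\ll R^{-1/2}e^{h(u)},\qquad h(u)=\operatorname{Re}\Big(w\log\frac w{iR}-w\Big).
$$

We have $h(0)=h'(0)=0$ and

$$
h''(u)=\operatorname{Re}\frac{(1-i)^2}{w}=-\frac{2(R-u)}{u^2+(R-u)^2}.
$$

Thus $h''\le0$ on the whole ray. Also $h''\le-1/R$ when $2u^2\le R^2$, and in particular when $|u|\le\sqrt R$. Hence $h\le0$, and $h$ falls with slope at least $1/\sqrt R$ once $|u|\ge\sqrt R$. This gives $h(u)\le1-|u|/\sqrt R$.

On the vertical ray, $|K(R-iv)|\le\Gamma(R)R^{-R}e^{-\pi v/2}\ll e^{-R-\pi v/2}$. ∎

## 3. Proof of Theorem 1(i)

Throughout this section $s=2w-\frac12$, so the critical line is $w=\frac{1+it}2$. Put

$$
R=\frac{T+1}2,\qquad X=\sqrt{\frac{qR}\pi},\qquad \ell=\log\big(q(T+10)\big).
$$

**Step 1: a single gamma function.** Let $w=\frac{1+it}2$ and $b=\frac{2a-1}4$. The definition of $\mathcal G$ and the formula $|\Gamma(w)|^2=\pi/\cosh(\pi t/2)$ give

$$
\mathcal G(\tfrac12+it)^{-1/2}=\varepsilon_\chi^{-1/2}\Big(\frac q\pi\Big)^{it/2}\frac{\Gamma(w+b)}{|\Gamma(w+b)|},
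$$

$$
\Gamma(w)\Big(\frac{\pi i}q\Big)^{-w}=\frac{\sqrt{2q}\;e(-1/8)}{\sqrt{1+e^{-\pi t}}}\Big(\frac q\pi\Big)^{it/2}\frac{\Gamma(w)}{|\Gamma(w)|}.
$$

For $t\geq0$, Stirling's formula shows that $\Gamma(w+b)/\Gamma(w)$ has argument $\pi b/2+O(1/(t+1))$. So if we define, for complex $w$,

$$
f(w)=\kappa\,\Gamma(w)\Big(\frac{\pi i}q\Big)^{-w}L(s,\chi),\qquad \kappa=\frac{e\big(\frac{2a+1}{16}\big)}{\varepsilon_\chi^{1/2}\sqrt{2q}},
$$

then on the critical line

$$
Z_\chi(t)-f(w)\ll\frac{|L(s,\chi)|}{t+1}\quad(t\ge0),\qquad |f(w)|\le e^{\pi t/2}|L(s,\chi)|\quad(t\le0).
$$

By (2), it follows that

$$
\int_0^TZ_\chi(t)\,dt=\frac2i\int_{1/2-i\infty}^{(1+iT)/2}f(w)\,dw+O\big(\sqrt X\,\ell\big).\tag{3}
$$

By the choice of $R$, the endpoint $(1+iT)/2$ lies on $\mathcal C$. Cauchy's theorem lets us replace the path in (3) by the part $\mathcal C'$ of $\mathcal C$ on which $\sigma\ge\frac12$, since $f$ decays exponentially as $\operatorname{Im}w\to-\infty$ between the two paths. If $q=1$ we cross the pole of $\zeta$, which contributes $O(1)$.

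**Step 2: an exact identity.** Since $\pi/q=R/X^2$, we have

$$
f(w)=\kappa\sqrt X\,K(w)X^sL(s,\chi),\qquad
\sqrt X\,K(w)\Big(\frac Xn\Big)^s=\sqrt n\,\Gamma(w)\Big(\frac{\pi in^2}q\Big)^{-w}.
$$

Define

$$
\Delta(s)=\mathbf 1_{\sigma\ge1/2}\,X^sL(s,\chi)-\sum_{n\le X}\chi(n)\Big(\frac Xn\Big)^s.\tag{4}
$$

Applying part (a) of the Lemma to each term of the finite sum gives

$$
\int_{\mathcal C'}f(w)\,dw=2\pi i\,\kappa\sum_{n\le X}\chi(n)\sqrt n\,e\Big(\frac{-n^2}{2q}\Big)+\kappa\sqrt X\int_{\mathcal C}K(w)\Delta(s)\,dw.\tag{5}
$$

**Step 3: absolute values.** Put $c=1+1/\ell$. For $\sigma<\frac12$ we have $|\Delta(s)|\le\sum_{n\le X}(X/n)^\sigma$. For $\sigma>c$ we have $|\Delta(s)|\le\sum_{n>X}(X/n)^\sigma$. In both cases the summand is monotone, and comparison with an integral gives

$$
|\Delta(s)|\le1+\frac X{|\sigma-1|}.\tag{6}
$$

On the short remaining piece of $\mathcal C$, where $\frac12\le\sigma\le c$, we have $T-1\le t\le T$. There (2) gives $X^sL(s,\chi)\ll X\ell$, and the sum in (4) has modulus at most $X^c\zeta(c)\ll X\ell$.

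Now use part (b) of the Lemma, with $\sigma=2u-\frac12$:

$$
\int_{\mathcal C}|K\Delta|\,|dw|\ll Xe^{-R}+\frac1{\sqrt R}\Big(X\ell+\sqrt R+X\int_{\sigma\notin[1/2,\,c]}\frac{e^{-|u|/\sqrt R}}{|\sigma-1|}\,du\Big).
$$

The last integral is $O(\log\ell+\log R)=O(\ell)$, and $X/\sqrt R=\sqrt{q/\pi}$. So the right side is $O(\sqrt q\,\ell)$. As $|\kappa|=1/\sqrt{2q}$, formulas (3) and (5) yield

$$
\int_0^TZ_\chi(t)\,dt=4\pi\kappa\sum_{n\le X}\chi(n)\sqrt n\,e\Big(\frac{-n^2}{2q}\Big)+O\big(\sqrt X\,\ell\big).\tag{7}
$$

**Step 4: the main term.** The sequence $\chi(n)e(-n^2/2q)$ has period $2q$, so its sum up to $x$ is $xS(\chi)/2q+O(q)$. By partial summation, the sum in (7) equals

$$
\frac{S(\chi)}{3q}X^{3/2}+O(q\sqrt X)=\frac{S(\chi)}{3q}\Big(\frac{qT}{2\pi}\Big)^{3/4}+O(q\sqrt X).
$$

For odd $\chi$ the main term vanishes, as does $C_\chi$. For even $\chi$ we have $\kappa=e(1/16)\big/\big(\sqrt2\,q^{1/4}\tau(\chi)^{1/2}\big)$, and so

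$$
4\pi\kappa\,\frac{S(\chi)}{3q}\Big(\frac q{2\pi}\Big)^{3/4}=C_\chi.
$$

The total error is $\ll\sqrt X(\sqrt q+\ell)\ll(qT)^{1/4}(\sqrt q+\log T)$. ∎

## 4. Proof of Theorem 1(ii)

Let $q=2^m$ with $m\ge3$, and put $g(n)=e(-n^2/2q)$ for odd $n$. Since

$$
\frac{(n+q/2)^2}{2q}=\frac{n^2}{2q}+\frac n2+\frac q8,
$$

we have $g(n+q/2)=-g(n)$. In particular, $g$ is a nonzero function on $(\mathbb Z/q\mathbb Z)^\times$. The characters span the functions on this group, so some character $\chi$ mod $q$ has

$$
S(\chi)=2\sum_{n\in(\mathbb Z/q\mathbb Z)^\times}\chi(n)g(n)\ne0.
$$

This $\chi$ is primitive. Otherwise it would have period $q/2$, and the terms $n$ and $n+q/2$ would cancel. ∎

The proof of Theorem 1 is now complete.

## 5. A by-product: proof of Theorem 2

Let $\varphi$ have level $N$, parity $\delta\in\{0,1\}$ and Laplace eigenvalue $\frac14+r^2$. Let $L(s)=\sum\lambda(n)n^{-s}$ be its $L$-function, which is entire. Then $Z_\varphi(t)=\mathcal G_\varphi(\frac12+it)^{-1/2}L(\frac12+it)$, where

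$$
\mathcal G_\varphi(s)=\varepsilon_\varphi\Big(\frac N{\pi^2}\Big)^{1/2-s}\prod_\pm\frac{\Gamma(\frac{1-s+\delta\pm ir}2)}{\Gamma(\frac{s+\delta\pm ir}2)}
$$

and $\varepsilon_\varphi$ is the root number. Fix $0<\eta<1$. Implied constants may now depend on $\varphi$ and $\eta$.

The series for $L(s)$ converges absolutely for $\sigma>1$, and the convexity bound gives $L(s)\ll(|t|+1)^{1+\eta-\sigma}$ for $\frac12\le\sigma\le1+\eta$; see [9, Chapter 5]. As in [1], we use Wilton's bound for Maass forms ([3, Theorem 3]; see also [8, Theorem 8.1] and [4, §2]):

$$
\sum_{n\le x}\lambda(n)e(\alpha n)\ll x^{1/2+\eta}\qquad\text{uniformly for }\alpha\in\mathbb R.\tag{8}
$$

By Stirling's formula there is a constant $\kappa$ such that

$$
\mathcal G_\varphi(s)^{-1/2}=\kappa\,\Gamma(s)\Big(\frac{2\pi i}{\sqrt N}\Big)^{-s}+O\Big(\frac1{t+1}\Big)\qquad(s=\tfrac12+it,\ t\ge0).
$$

This time take $w=s$, $R=T+\frac12$ and $X=\sqrt N R/2\pi$. Define $\Delta$ by (4), with $L(s)$ and $\lambda(n)$ in place of $L(s,\chi)$ and $\chi(n)$. Since $K(s)(X/n)^s=\Gamma(s)(2\pi in/\sqrt N)^{-s}$, Steps 1 and 2 give

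$$
\int_0^TZ_\varphi(t)\,dt=2\pi\kappa\sum_{n\le X}\lambda(n)e\Big(\frac{-n}{\sqrt N}\Big)+\frac\kappa i\int_{\mathcal C}K(s)\Delta(s)\,ds+O(T^{1/2+\eta}).
$$

The sum is $O(T^{1/2+\eta})$ by (8), so it remains to bound the integral.

Comparison with $\sum|\lambda(n)|(X/n)^{1+\eta}$, together with the convexity bound when $\frac12\le\sigma\le1+\eta$, shows that $\Delta(s)\ll X^{1+\eta}$ on all of $\mathcal C$. By the Lemma, the parts of $\mathcal C$ with $|\sigma|\le2$ or $|\sigma|\ge R$ therefore contribute $O(T^{1/2+\eta})$.

Suppose that $2<|\sigma|<R$, so that $t\ll X$. Up to sign, $\Delta(s)$ is the sum of $\lambda(n)(X/n)^s$ over $n>X$ if $\sigma>2$, and over $n\le X$ if $\sigma<-2$. The terms with $n\notin[X/2,2X]$ contribute $O(2^{-|\sigma|}X^{1+\eta})$. Divide the others into blocks

$$
j\sqrt X\le|n-X|<(j+1)\sqrt X,\qquad j=0,1,2,\dots
$$

On block $j$, the function $(X/x)^\sigma$ is monotone and at most $e^{-j|\sigma|/(2\sqrt X)}$. If $x_0$ is a point of the block, then $x^{-it}e^{itx/x_0}$ has derivative of modulus $t\,|1/x_0-1/x|\ll X^{-1/2}$, so its variation on the block is $O(1)$. Partial summation from (8), with $\alpha=-t/(2\pi x_0)$, bounds the sum over the block by $O\big(X^{1/2+\eta}e^{-j|\sigma|/(2\sqrt X)}\big)$. Summing over $j$ gives

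$$
\Delta(s)\ll X^\eta\Big(\sqrt X+\frac X{|\sigma|}\Big).
$$

By the Lemma, this range contributes

$$
\ll R^{-1/2}X^\eta\big(\sqrt{XR}+X\log R\big)\ll T^{1/2+2\eta}.
$$

Since $\eta$ can be taken arbitrarily small, Theorem 2 follows. ∎
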